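# A short proof of stationary completeness for short-range N-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skibsted proved that short-range N-body Schrödinger operators satisfy the on-shell Parseval identity at every energy that is neither a threshold nor an eigenvalue. We give a short proof under the same hypotheses. The only N-body result we quote is the limiting absorption principle. In a narrow cone we treat one space coordinate as time, which turns the equation into an operator-valued ordinary differential equation. A projection-valued measure on the sphere at infinity then combines the cones, with no induction over cluster decompositions.

## 1. Introduction

### 1.1 The theorem

Let $X\ne\{0\}$ be a finite-dimensional Euclidean space. Let $\{X_a\}$ be a finite family of subspaces that is closed under intersection and contains $X$ and $\{0\}$. Write $X^a=X_a^\perp$, $x=x_a+x^a$, $d_a=\dim X_a$ and $\hat x=x/|x|$. Consider
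$$H=-\Delta+\sum_bV_b(x^b),\qquad R(z)=(H-z)^{-1}.$$
The $V_b$ are real, and $V_b=0$ if $X^b=\{0\}$. We assume that, for some $s\in(\frac12,1)$,
$$V_b(1-\Delta)^{-1}\text{ is compact and }|x^b|^{2s}V_b(1-\Delta)^{-1}\text{ is bounded on }L^2(X^b).$$
This is Condition 2.1 of [S2]. Put
$$H^a=-\Delta_{x^a}+\sum_{X_b\supset X_a}V_b\ \text{ on }L^2(X^a),\qquad H_a=H^a-\Delta_{x_a}\ \text{ on }L^2(X),$$
with $H^a=0$ on $\mathbb C$ if $X^a=\{0\}$. Let $\mathcal T_p(H)$ be the set of eigenvalues of all the $H^a$, including $H$ itself.

The spaces $\mathcal B$ and $\mathcal B^*$ of Agmon and Hörmander [AH] have the norms
$$\|f\|_{\mathcal B}=\|f\|_{L^2(|x|<1)}+\sum_{j\ge1}2^{j/2}\|f\|_{L^2(2^{j-1}\le|x|<2^j)},\qquad \|f\|_{\mathcal B^*}=\sup_{\rho\ge1}\rho^{-1/2}\|f\|_{L^2(|x|<\rho)}.$$
We write $f\in\mathcal B_0^*$ if $\|f\|_{L^2(|x|<\rho)}=o(\rho^{1/2})$. Inner products are antilinear in the first variable.

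Let $S$ be the unit sphere of $X$ and $S_a=S\cap X_a$. For each $X_a\neq\{0\}$, choose an orthonormal basis of eigenvectors $u^\alpha$ of the pure point subspace of $H^a$, with eigenvalues $\lambda^\alpha$. The indices $\alpha$ are the *channels* of $a$. Their number may be infinite, and no decay of $u^\alpha$ is assumed.

Fix a real $\lambda\notin\mathcal T_p(H)$. For $\lambda^\alpha<\lambda$ and $\gamma\in L^2(S_a)$ put
$$k_\alpha=\sqrt{\lambda-\lambda^\alpha},\qquad (w^\pm_\alpha\gamma)(x)=u^\alpha(x^a)\,|x_a|^{(1-d_a)/2}e^{\pm ik_\alpha|x_a|}\gamma(\hat x_a).$$
Then $\|w_\alpha^\pm\gamma\|_{\mathcal B^*}\le\|\gamma\|$. All sums over channels are restricted to $\lambda^\alpha<\lambda$. The *restricted channel wave operators* are defined by
$$\langle\gamma,\Gamma_\alpha^\pm(\lambda)\psi\rangle=\Big(\frac{k_\alpha}\pi\Big)^{1/2}\lim_{\rho\to\infty}\frac1\rho\int_{|x|<\rho}\overline{w_\alpha^\pm\gamma}\;R(\lambda\pm i0)\psi\,dx.\tag{1}$$
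This is the definition in [S2, Proposition 4.1], up to a constant of modulus one and, for the lower sign, a reflection of $S_a$. Neither affects norms.

**Theorem** (Skibsted [S2, Theorems 1.3 and 8.1]). *For every real $\lambda\notin\mathcal T_p(H)$ and every $\psi\in\mathcal B$, the limits (1) exist and*
$$\sum_\alpha\|\Gamma^\pm_\alpha(\lambda)\psi\|^2=\frac1\pi\operatorname{Im}\langle\psi,R(\lambda+i0)\psi\rangle=\langle\psi,\delta(H-\lambda)\psi\rangle.\tag{2}$$

An energy at which (2) holds for all rapidly decaying $\psi$ is called *stationary complete*.

### 1.2 Previous work and what is new

Asymptotic completeness is due to Sigal and Soffer [SS], with later proofs by Graf [Gr] and Yafaev [Y1]; see also [S3]. It amounts to (2) for almost every $\lambda$. Isozaki [Is] developed the fixed-energy theory for three bodies with faster decay.

Yafaev [Y2] and Skibsted [S1] constructed the N-body scattering matrix at all non-threshold energies. The paper [S1] also identifies (1) with the on-shell restriction of the adjoint wave operator. It shows that (2) implies unitarity and strong continuity of the scattering matrix at $\lambda$. We neither use nor reprove these results.

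To my knowledge, the only previous proof of the Theorem is that of [S2]. Besides the limiting absorption principle, it uses:

- a family of Yafaev functions for every subsystem;
- phase-space partitions of unity and the Helffer–Sjöstrand commutator calculus;
- Mourre estimates for the subsystems, and microlocal resolvent bounds;
- an iteration over cluster decompositions;
- the stationary theory of [S1], including a criterion for (2).

**What is new is the proof, which needs none of these five ingredients.** It does not assume asymptotic completeness, and Mourre theory enters only through the limiting absorption principle. The main new step is Proposition 3, which describes the resolvent in a cone and derives its outgoing character by an elementary argument.

Several ideas are borrowed. The convex functions, the radiation estimate and localization by a first-order operator are Yafaev's [Y1], building on [Gr]; we prove the versions we need. The splitting of the spectrum of $H^a$ in Lemma 5 is also used in [S2]. The measure at infinity is a variant of a defect measure [Gé], and we decompose it along collision planes as Dereziński [De] decomposes the asymptotic velocity.

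### 1.3 Quoted results

**(A) Limiting absorption** ([AIIS, §1.1.2, Theorem 1.7, Corollary 1.9], arXiv numbering; earlier versions are in [PSS, JP]). The set $\mathcal T_p(H)$ is closed and countable. Let $J$ be a compact interval disjoint from it. Then $R(z):\mathcal B\to\mathcal B^*$ is uniformly bounded for $\operatorname{Re}z\in J$ and $0<|\operatorname{Im}z|\le1$. For $\lambda\in J$ and $\psi\in\mathcal B$, the limits $R(\lambda\pm i0)\psi$ exist in $L^2_{\rm loc}$. The same applies to each $H^a$ with $X^a\ne\{0\}$, which is an operator of the same type.

**(B) Kato's criterion** [RS, Theorem XIII.25]. Let $k$ be self-adjoint and $M$ bounded, with $\|M1_I(k)\|^2\le C|I|$ for all bounded intervals $I$. Then $\int_{\mathbb R}\|Me^{iky}g\|^2dy\le2\pi C\|g\|^2$.

**(C) Stationary phase** [Hö, §7.7]. For $\gamma\in C^\infty(\mathbb S^{n-1})$ and $k>0$, as $|x|\to\infty$,
$$\int e^{ikx\cdot\theta}\gamma(\theta)\,d\theta=|x|^{(1-n)/2}\big(c\,e^{ik|x|}\gamma(\hat x)+\bar c\,e^{-ik|x|}\gamma(-\hat x)+O(|x|^{-1})\big),\qquad c=c(n,k).$$

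### 1.4 Preliminaries

Write $W^j$ for the $L^2$-Sobolev spaces. By the hypothesis, duality and interpolation,
$$\langle x^b\rangle^{2s}V_b\ \text{ is bounded }W^2\to L^2\text{ and }W^1\to W^{-1}.\tag{3}$$
The potentials are infinitesimally $\Delta$-bounded. So the usual cutoff argument gives, for $f\in W^2_{\rm loc}$ and uniformly in $\rho\ge1$,
$$\|f\|_{W^2(|x|<\rho)}\le C\big(\|f\|_{L^2(|x|<2\rho)}+\|Hf\|_{L^2(|x|<2\rho)}\big).$$

Let $\mathcal B_2^*$ be the space of functions whose derivatives of order at most 2 lie in $\mathcal B^*$. Put $\|f\|_{(j)}=\|\langle x\rangle^{-s}f\|_{W^j}$. Since $s>\frac12$, we have $\|f\|_{(2)}\le C\|f\|_{\mathcal B_2^*}$.

Complex conjugation exchanges the two signs in the Theorem and replaces $\{u^\alpha\}$ by another eigenbasis. We therefore treat the upper sign and write $w_\alpha=w_\alpha^+$.

Until the last paragraph of the proof we take $\psi\in C_c^\infty(X)$. Put $u_\varepsilon=R(\lambda+i\varepsilon)\psi$ for $0<\varepsilon\le1$, and $u=u_0=R(\lambda+i0)\psi$. From (A), the local estimate above, and $\varepsilon\|u_\varepsilon\|^2=\operatorname{Im}\langle\psi,u_\varepsilon\rangle$, we get
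$$\|u_\varepsilon\|_{\mathcal B_2^*}\le C,\qquad u_\varepsilon\to u\text{ in }W^2_{\rm loc},\qquad \varepsilon\|u_\varepsilon\|_{W^2}^2\le C\quad(\varepsilon>0).\tag{4}$$

## 2. Two convex functions

Call a real $m\in C^\infty(X)$ *adapted* if, for large $|x|$, it is homogeneous of degree one and, for some $c>0$ and all $b$,
$$\nabla m(x)\in X_b\quad\text{whenever }|x^b|\le c|x|.$$
For $\omega\in S$ let $\Omega_\kappa=\{x:\omega\cdot x\ge(1-\kappa)|x|\}$. Call $(\omega,\kappa)$ *admissible* if $0<\kappa\le\frac18$ and $\Omega_{4\kappa}\cap X_b=\{0\}$ whenever $\omega\notin X_b$.

**Lemma 1.** *For admissible $(\omega,\kappa)$ there are convex adapted functions $m_1,m_2$ such that $m_1-m_2$ is supported in $\Omega_{4\kappa}$ and equals $\omega\cdot x$ for large $x\in\Omega_\kappa$.*

*Proof.* For $X_c\ne\{0\}$ and $0<\sigma<\kappa$, put $\ell_c(x)=(1+\sigma^{d_c})|x_c|$ and $L=\max_c\ell_c$. Then $|x|\le L\le(1+\sigma)|x|$. We claim that, for small $\sigma$,
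$$\ell_c<L\ \text{ on }S_b\quad\text{whenever }X_c\not\subset X_b.\tag{5}$$

Suppose instead that $x\in S_b$ and $\ell_c(x)=L(x)\ge1$. Then $|x^c|^2\le2\sigma^{d_c}$. Let $X_e=X_b\cap X_c$, so that $d_e<d_c$. On $X_b$ the seminorms $|x^e|$ and $|x^c|$ have the same kernel, so they are equivalent. Hence $|x_e|\ge1-|x^e|^2\ge1-C\sigma^{d_c}$. For small $\sigma$ this gives $X_e\neq\{0\}$ and
$$\ell_e(x)\ge(1+\sigma^{d_c-1})(1-C\sigma^{d_c})>1+\sigma^{d_c}\ge\ell_c(x),$$
a contradiction. This proves (5).

Fix such a $\sigma$. Choose $0<\delta\le\kappa$ so small that $1+\sigma<(1-\delta)(1+\kappa)$ and that (5) holds with $(1-\delta)L$ in place of $L$.

We smooth the maximum by a standard device from convex geometry. Take a smooth convex $h$ that vanishes on $(-\infty,1-\delta]$ and has $h(1)=1$. For $n=2,3$ put
$$\ell_*(x)=\frac{\omega\cdot x}{1-n\kappa},\qquad\Phi=h(\ell_*)+\sum_ch(\ell_c).$$
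The function $\Phi$ is smooth and convex. Let $q_n$ be the Minkowski functional of the convex body $\{\Phi\le1\}$. It is convex and homogeneous of degree one.

On $\{\Phi=1\}$, convexity gives $x\cdot\nabla\Phi\ge1$. By the implicit function theorem, $q_n$ is smooth away from $0$, and $\nabla q_n(x)$ is parallel to $\nabla\Phi(x/q_n(x))$.

On $\{\Phi=1\}$, all the functions $\ell_*,\ell_c$ are at most 1. So if one of them is less than $1-\delta$ times another at $x\neq0$, it contributes nothing to $\Phi$ near $x/q_n(x)$. This has three consequences.

- Outside $\Omega_{4\kappa}$ we have $\ell_*<(1-\kappa)|x|$. So $\ell_*$ does not contribute, and $q_2=q_3$.
- On $\Omega_\kappa$ we have $\ell_*\ge(1+\kappa)|x|$. So only $\ell_*$ contributes, and $q_n=\ell_*$.
- Near $S_b$, the only possible contributors are the $\ell_c$ with $X_c\subset X_b$, and $\ell_*$ if $\omega\in X_b$. So $\nabla q_n\in X_b$ there.

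Finally, take a smooth convex nondecreasing $\Lambda$ that is constant near $0$ and has $\Lambda(t)=t$ for $t\ge1$. Set $m_1=c_0\Lambda(q_3)$ and $m_2=c_0\Lambda(q_2)$, where $c_0^{-1}=(1-3\kappa)^{-1}-(1-2\kappa)^{-1}$. ∎

## 3. The radiation estimate

Call an operator $E:W^2_{\rm loc}\to W^{-1}_{\rm loc}$ *short-range* if
$$|\langle\phi,Ef\rangle|\le C\|\phi\|_{(1)}\|f\|_{(2)}\qquad(\phi\in C_c^\infty).$$
Let $B$ be a first-order differential operator whose coefficients are bounded with all derivatives and supported in $\{\langle x\rangle\le C\langle x^b\rangle\}$. Then $V_bB$ and $BV_b$ are short-range. Indeed, each coefficient is $\langle x^b\rangle^{2s}\langle x\rangle^{-2s}$ times a function bounded with all derivatives, so (3) applies.

For adapted $m$, with Hessian $m''$, consider the antisymmetric operator $A=\nabla m\cdot\nabla+\frac12\Delta m$. For $f\in W^2_{\rm loc}$,
$$HAf-AHf=-2\operatorname{div}(m''\nabla f)+Ef,\qquad E\text{ short-range}.\tag{6}$$
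To see this, note that $V_b$ commutes with derivatives along $X_b$. Direct computation therefore gives
$$E=-\tfrac12\Delta^2m+\sum_b\big[V_b,(\nabla m)^b\cdot\nabla\big].$$
Here $\Delta^2m=O(\langle x\rangle^{-3})$, and $(\nabla m)^b$ is supported in $\{\langle x\rangle\le C\langle x^b\rangle\}$ because $m$ is adapted.

**Lemma 2.** *Let $m$ be convex and adapted. Let $f\in\mathcal B_2^*$ satisfy $(H-\lambda-i\varepsilon)f=\varphi$, where either $\varepsilon=0$, or $\varepsilon>0$ and $f\in W^2$. Then*
$$\int\overline{\nabla f}\cdot m''\nabla f\,dx\le C\big(\|f\|_{\mathcal B_2^*}^2+\|\langle x\rangle^s\varphi\|^2+\varepsilon\|f\|_{W^1}^2\big),$$
*with the last term omitted if $\varepsilon=0$. The same holds with $H_a$ in place of $H$.*

*Proof.* Let $f_\rho=\chi(x/\rho)f$, where $\chi\in C_c^\infty$ is real and equals 1 near $0$. Apply (6) to $f_\rho$ and pair with $f_\rho$:
$$2\int\overline{\nabla f_\rho}\cdot m''\nabla f_\rho\,dx=2\operatorname{Re}\langle(H-\lambda)f_\rho,Af_\rho\rangle-\langle f_\rho,Ef_\rho\rangle.$$
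We have $(H-\lambda)f_\rho=\chi(x/\rho)(\varphi+i\varepsilon f)+r_\rho$, and
$$\|r_\rho\|\le C\rho^{-1/2}\|f\|_{\mathcal B_2^*},\qquad\|Af_\rho\|\le C\rho^{1/2}\|f\|_{\mathcal B_2^*},\qquad \|f_\rho\|_{(2)}\le C\|f\|_{\mathcal B_2^*}.$$
The terms containing $\varphi$ and $\varepsilon$ are at most $C\|\langle x\rangle^s\varphi\|\|f_\rho\|_{(1)}$ and $C\varepsilon\|f\|_{W^1}^2$. So the right side obeys the stated bound uniformly in $\rho$. Since $m''\ge0$, Fatou's lemma finishes the proof. The operator $H_a$ satisfies the same hypotheses as $H$. ∎

## 4. The resolvent in a cone

Let $S_a'$ be the set of points of $S_a$ that lie in no $X_b\subsetneq X_a$. The sets $S_a'$ partition $S$. Each $S_a'$ is relatively open and of full measure in $S_a$.

Fix an admissible pair $(\omega,\kappa)$ with $\omega\in S_a'$. Then $\omega\in X_b$ if and only if $X_b\supset X_a$. Put $y=\omega\cdot x$, and regard functions on $X$ as functions of $y$ with values in $L^2(\omega^\perp)$. Then
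$$H_a=-\partial_y^2+K,\qquad K=H^a+p_\perp^2,$$
where $p_\perp$ is the momentum in $X_a\cap\omega^\perp$. Define
$$P=1_{(-\infty,\lambda]}(K),\qquad k=(\lambda-K)^{1/2}\ \text{ on }\operatorname{Ran}P,\qquad Tg=1_{\{y>0\}}e^{iky}g.$$
The operator $k$ is bounded, and so is $T:\operatorname{Ran}P\to\mathcal B^*$.

**Proposition 3.** *There is $g\in\operatorname{Ran}P$ such that $1_{\Omega_\kappa}(-\partial_y^2u-Tg)\in\mathcal B_0^*$.*

*Proof.* **Step 1: localization.** Take $m_1,m_2$ from Lemma 1, and let $A$ be the operator associated with $m=m_1-m_2$. For $0\le\varepsilon\le1$ put
$$v_\varepsilon=Au_\varepsilon,\qquad F_\varepsilon=(H_a-\lambda-i\varepsilon)v_\varepsilon,\qquad v=v_0.$$
These are supported in $\Omega_{4\kappa}$, where $|x|\le2y$. Write $v_\varepsilon'=\partial_yv_\varepsilon$. By (4),
$$\int_0^\rho\big(\|v_\varepsilon(y)\|^2+\|\nabla v_\varepsilon(y)\|^2\big)dy\le C\rho\qquad(\rho\ge1).\tag{7}$$

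By admissibility, $V_bA$ is short-range when $\omega\notin X_b$. Hence $(H-H_a)A$ is short-range, and (6) gives
$$F_\varepsilon=A\psi-2\operatorname{div}\big((m_1''-m_2'')\nabla u_\varepsilon\big)+\tilde Eu_\varepsilon,\qquad\tilde E\text{ short-range}.$$
Define a nonnegative function $N[\phi]$ by
$$N[\phi]^2=\overline{\nabla\phi}\cdot(m_1''+m_2'')\nabla\phi+\langle x\rangle^{-2s}\big(|\phi|^2+|\nabla\phi|^2\big).$$
Let $Y\subset W^1_{\rm loc}$ be the completion of $C_c^\infty$ in the Hilbert norm $\|N[\phi]\|_{L^2}$. It contains $W^1$ continuously.

By (4) and Lemma 2, $\|N[u_\varepsilon]\|_{L^2}\le C$. The formula for $F_\varepsilon$ and Cauchy–Schwarz then show that $F_\varepsilon$ is bounded in the antidual $Y^*$. By (4), $F_\varepsilon\to F_0$ as distributions. Therefore
$$F_\varepsilon\to F_0\quad\text{weakly in }Y^*.\tag{8}$$
Let $\phi_0\in Y$ be the Riesz representative of $F_0$, and put $G=N[\phi_0]\in L^2(X)$. Then
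$$|\langle\phi,F_0\rangle|\le\int N[\phi]\,G\,dx\qquad(\phi\in Y).\tag{9}$$

**Step 2: test solutions.** For $g\in\operatorname{Ran}P$, the functions $e^{\pm iky}g$ are annihilated by $H_a-\lambda$. Their $\mathcal B_2^*$ norms are at most $C\|g\|$, because $K$ has domain $W^2(\omega^\perp)$ and is bounded on $\operatorname{Ran}P$. Lemma 2 gives $\|N[e^{\pm iky}g]\|_{L^2}\le C\|g\|$.

Let $\phi_\pm$ be $e^{\pm iky}g$ times a fixed smooth function of $y$ that vanishes for $y\le-1$ and equals 1 for $y\ge0$. For locally Lipschitz $\eta(y)$ we have
$$N[\eta\phi]\le|\eta|N[\phi]+C|\eta'||\phi|.\tag{10}$$
Thus $\|N[\phi_\pm]\|_{L^2}\le C\|g\|$.

For $\delta>0$ we have $e^{-\delta y}\phi_\pm\in W^1$. Apply (10) with $\eta=1-e^{-\delta y}$, using dominated convergence and $\int_{-1}^\infty|\eta'|^2dy=O(\delta)$. This shows that $\phi_\pm\in Y$ and
$$e^{-\delta y}\phi_\pm\to\phi_\pm\ \text{ in }Y\quad\text{as }\delta\to0.\tag{11}$$
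In particular, there are vectors $g_\pm\in\operatorname{Ran}P$ such that
$$\langle g,g_\pm\rangle=-\langle\phi_\pm,F_0\rangle\qquad\text{for all }g\in\operatorname{Ran}P.$$

For $y\ge0$ we have $(K-\lambda)\phi_\pm=\partial_y^2\phi_\pm$. Integration by parts in $y$ gives
$$\langle\eta\phi_\pm,F_\varepsilon\rangle=\int_0^\infty\Big(\eta'\big(\langle\phi_\pm,v_\varepsilon'\rangle-\langle\phi_\pm',v_\varepsilon\rangle\big)-i\varepsilon\eta\langle\phi_\pm,v_\varepsilon\rangle\Big)dy\tag{12}$$
for real Lipschitz $\eta$ vanishing for large $y$. By truncation and (7), it also holds for $\eta=e^{-\delta y}$.

**Step 3: the Wronskians converge in the mean.** Put
$$Z_\pm(y)=e^{\mp iky}\big(Pv'(y)\pm ikPv(y)\big),$$
so that $\langle\phi_\pm,v'\rangle-\langle\phi_\pm',v\rangle=\langle g,Z_\pm\rangle$. For $t,\tau>0$, let $\eta$ equal 1 for $y\le t$, equal 0 for $y\ge t+\tau$, and be linear in between. Then (12) with $\varepsilon=0$ gives
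$$\Big\langle g,\ \frac1\tau\int_t^{t+\tau}Z_\pm\,dy-g_\pm\Big\rangle=\langle(1-\eta)\phi_\pm,F_0\rangle.$$
By (9) and (10), the modulus of the right side is at most
$$C\|g\|\Big(\|G\|_{L^2(y>t)}+\frac1\tau\int_t^{t+\tau}\|G(y)\|\,dy\Big).$$
Take the supremum over $\|g\|\le1$ and let $\tau\to0$. For almost every $t>0$,
$$\|Z_\pm(t)-g_\pm\|\le C\big(\|G\|_{L^2(y>t)}+\|G(t)\|\big).$$
Since $G\in L^2(X)$ and $2Pv'=e^{iky}Z_++e^{-iky}Z_-$, it follows that
$$\int_0^\rho\|2Pv'-e^{iky}g_+-e^{-iky}g_-\|^2dy=o(\rho).\tag{13}$$

**Step 4: there is no incoming wave.** Fix a number $k_0\ge0$. Use (12) with $\eta=e^{-\delta y}$ and $\varepsilon=2\delta k_0$. One more integration by parts gives
$$\langle e^{-\delta y}\phi_-,F_\varepsilon\rangle=-\delta\int_0^\infty e^{-\delta y}\big\langle(\delta+2i(k-k_0))\phi_-,v_\varepsilon\big\rangle\,dy.$$
By (7), the modulus of the right side is at most $C(\delta\|g\|+\|(k-k_0)g\|)$ for small $\delta$, with $C$ independent of $k_0$. By (8) and (11), the left side tends to $-\langle g,g_-\rangle$ as $\delta\to0$. Hence
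$$|\langle g,g_-\rangle|\le C\|(k-k_0)g\|\qquad(g\in\operatorname{Ran}P,\ k_0\ge0).$$
For an interval $I\ni k_0$, the choice $g=1_I(k)g_-$ gives $\|1_I(k)g_-\|\le C|I|$. Partition $[0,\|k\|+1)$ into $n$ equal intervals and sum the squares. This gives $\|g_-\|^2\le C/n$ for every $n$, so $g_-=0$.

**Step 5: the part where $K>\lambda$ is negligible.** Let $f_\rho=\chi(y/\rho)v$, where $\chi\in C_c^\infty(\mathbb R)$ equals 1 on $[0,1]$. By (7), $\|f_\rho\|_{W^1}\le C\rho^{1/2}$. By (7) and $F_0\in Y^*\subset W^{-1}$, the family $(H_a-\lambda)f_\rho$ is bounded in $W^{-1}$.

The projection $P^\perp=1-P$ commutes with $H_a$, so it is bounded on the form domain $W^1$. Since $K-\lambda\ge0$ on its range,
$$\int_0^\rho\|P^\perp v'\|^2dy\le\|\partial_yP^\perp f_\rho\|^2\le\langle P^\perp f_\rho,(H_a-\lambda)f_\rho\rangle\le C\rho^{1/2}.$$
Together with (13) and Step 4, this gives $v'-\frac12Tg_+\in\mathcal B_0^*$. For large $x\in\Omega_\kappa$ we have $v=\partial_yu$. So $g=-\frac12g_+$ has the required property. ∎

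## 5. A Hilbert space at infinity

Fix a Lipschitz function $\nu\ge0$ on $[0,\infty)$, supported in $[0,2]$, with $\int\nu=1$. Fix also a limit $\operatorname{Lim}$ along an ultrafilter on $[1,\infty)$ that converges to $\infty$. For $f,\tilde f\in\mathcal B^*$ put
$$(f,\tilde f)=\operatorname*{Lim}_{\rho\to\infty}\frac1\rho\int\nu(|x|/\rho)\,\bar f\tilde f\,dx.$$
Dividing by the null space and completing gives a Hilbert space $\mathfrak H$. The natural map $\mathcal B^*\to\mathfrak H$ is bounded and annihilates $\mathcal B_0^*$.

Multiplication by $\chi(\hat x)$, for $\chi\in C(S)$, defines a unital $*$-representation of $C(S)$ on $\mathfrak H$. By the spectral theorem it comes from a projection-valued measure $\Pi$ on $S$. Write $\theta$ for the variable on $S$, and $p_\xi=-i\xi\cdot\nabla$.

**Lemma 4.** *Let $U\subset S$ be a Borel set and let $\alpha$ be a channel of $a$.*

*(a) The map $w_\alpha:L^2(S_a)\to\mathfrak H$ is an isometry, and $\Pi(U)w_\alpha=w_\alpha1_U$. Different channels of $a$ give orthogonal ranges.*

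*(b) If $\xi\in X_a$ and $f,\tilde f,p_\xi f,p_\xi\tilde f\in\mathcal B^*$, then*
$$(p_\xi f,\Pi(U)\tilde f)=(f,\Pi(U)p_\xi\tilde f),\qquad w_\alpha^*p_\xi f=k_\alpha(\xi\cdot\theta)\,w_\alpha^*f.$$

*Proof.* (a) Let $\Theta$ be a bounded function on $X$ with bounded support, continuous off $\{0\}\cup S$. For channels $\alpha,\beta$ of $a$,
$$\lim_{\rho\to\infty}\frac1\rho\int\Theta(x/\rho)\,\overline{w_\alpha\gamma}\;w_\beta\tilde\gamma\,dx=\delta_{\alpha\beta}\int_0^\infty\!\!\int_{S_a}\Theta(t\theta)\,\bar\gamma\tilde\gamma\,d\theta\,dt.\tag{14}$$
Indeed, substitute $x_a=\rho t\theta$. By dominated convergence, replacing $\Theta(t\theta+x^a/\rho)$ by $\Theta(t\theta)$ causes an error $o(1)$. The integral over $x^a$ then gives $\delta_{\alpha\beta}$.

Thus $w_\alpha^*\chi w_\beta=\delta_{\alpha\beta}\chi|_{S_a}$ for all $\chi\in C(S)$. Taking $\chi=1$ gives isometry and orthogonality. Expanding $\|\chi w_\alpha\gamma-w_\alpha\chi\gamma\|^2$ gives $\chi w_\alpha=w_\alpha\chi$, and this relation extends to bounded Borel functions.

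(b) For $\chi\in C^\infty(S)$, cut off near $x=0$, integration by parts gives $(p_\xi f,\chi\tilde f)=(f,\chi p_\xi\tilde f)$. This is because the derivatives of $\nu(|x|/\rho)\chi(\hat x)$ are $O(\langle x\rangle^{-1})$ and contribute nothing in the limit. So the two complex measures in the first identity coincide.

For the second identity, let $\gamma$ be smooth, and let $\tilde f$ be $w_\alpha\gamma$ cut off smoothly near $x_a=0$. Modulo $L^2(X)$, we have $\tilde f=w_\alpha\gamma$ and $p_\xi\tilde f=w_\alpha\big(k_\alpha(\xi\cdot\theta)\gamma\big)$. Now apply the first identity with $U=S$. ∎

By (a), and since $S_a\setminus S_a'$ has measure zero, the operator
$$Q_a=\Pi(S_a')-\sum_{\alpha\text{ channel of }a}w_\alpha w_\alpha^*$$
is an orthogonal projection commuting with $\Pi$. It measures what escapes in the directions $S_a'$ without belonging to a channel.

**Lemma 5.** *In the setting of Section 4, $Q_aTg=0$ for every $g\in\operatorname{Ran}P$. For each channel $\alpha$ of $a$, the function $w_\alpha^*Tg$ is independent of $\nu$ and $\operatorname{Lim}$.*

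*Proof.* By continuity, it suffices to treat a set of vectors $g$ with dense span. The projection $P$ commutes with $H^a$, and $\mathcal T_p(H^a)$ is closed and countable. Hence the following two cases suffice.

*Case 1: $g=u^\beta\otimes h\ne0$.* The Fourier transform $\hat h$ is supported in $\{|\xi|^2\le\lambda-\lambda^\beta\}$. Since $\lambda\neq\lambda^\beta$, we have $\lambda^\beta<\lambda$. By density we may assume $\hat h\in C_c^\infty(|\xi|<k_\beta)$; if $d_a=1$, then $h$ is just a number. Then
$$e^{iky}g=u^\beta(x^a)\int_{S_a}e^{ik_\beta x_a\cdot\theta}\gamma(\theta)\,d\theta,$$
with $\gamma$ smooth and supported in $\{\omega\cdot\theta>0\}$. By (C), $Tg-c\,w_\beta\gamma\in L^2(X)$. Both claims follow from Lemma 4(a).

*Case 2: $X^a\ne\{0\}$ and $g=1_J(H^a)g$, where $J$ is a compact interval disjoint from $\mathcal T_p(H^a)$.* For $r\ge1$ put $M_r=1_{\{|x^a|<r\}}1_J(H^a)$. On $X^a$, the cutoff $1_{\{|x^a|<r\}}$ has norm $O(r^{1/2})$ as a map $L^2\to\mathcal B$ and as a map $\mathcal B^*\to L^2$. So (A) for $H^a$ and Stone's formula give
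$$\|M_r1_I(H^a)\|^2\le Cr|I|\quad\text{for all intervals }I.$$
For a fixed value of $p_\perp$, the condition $k\in I$ confines $H^a=\lambda-p_\perp^2-k^2$ to an interval of length at most $2\|k\||I|$. Hence $\|M_r1_I(k)\|^2\le Cr|I|$, and (B) gives
$$\int_{|x^a|<r}|Tg|^2dx\le Cr\|g\|^2.$$

Let $\sigma>0$. Take a continuous $0\le\chi\le1$ that equals 1 on $S_a$ and is supported in $\{|\theta^a|<\sigma\}$. The last bound with $r=2\sigma\rho$ gives
$$\|\Pi(S_a)Tg\|_{\mathfrak H}^2\le(Tg,\chi Tg)\le C\sigma\|g\|^2.$$
Letting $\sigma\to0$ gives $\Pi(S_a)Tg=0$. Therefore $Q_aTg=0$ and $w_\alpha^*Tg=0$. ∎

## 6. Proof of the Theorem

**The radial derivative is a sum of channel waves.** Let $(\omega,\kappa)$ be admissible with $\omega\in S_a'$, and let $U=\{\theta\in S:\omega\cdot\theta>1-\kappa\}$. Proposition 3 gives $\chi p_\omega^2u=\chi Tg$ in $\mathfrak H$ for all $\chi\in C_c(U)$. Hence
$$\Pi(U)p_\omega^2u=\Pi(U)Tg.\tag{15}$$
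Lemma 4(b) lets us move $p_\omega$ across each term of
$$\Pi(U)Q_a=\Pi(U\cap S_a')-\sum_{\alpha\text{ channel of }a}w_\alpha1_Uw_\alpha^*.$$
By (15) and Lemma 5, we obtain
$$\|\Pi(U)Q_ap_\omega u\|^2_{\mathfrak H}=(p_\omega u,\Pi(U)Q_ap_\omega u)=(u,\Pi(U)Q_ap_\omega^2u)=0.$$

Given $\theta_0\in S_a'$, a single $\kappa$ is admissible for all $\omega\in S_a$ near $\theta_0$. Choose a basis of $X_a$ among these $\omega$, so close to $\theta_0$ that each corresponding set $U$ contains $\theta_0$. Let $U_0$ be the intersection of these sets. By linearity, $\Pi(U_0)Q_ap_\xi u=0$ for all $\xi\in X_a$. Countably many such $U_0$ cover $S_a'$, so
$$Q_ap_\xi u=0\qquad(\xi\in X_a).\tag{16}$$

Let $Du=-i\hat x\cdot\nabla u$. Write $Du=\sum_j(\xi_j\cdot\hat x)p_{\xi_j}u$, where $\{\xi_j\}$ is the union of orthonormal bases of $X_a$ and $X^a$. The projection $\Pi(S_a)$ annihilates the terms with $\xi_j\in X^a$. So (16) and Lemma 4 give
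$$Q_aDu=0,\qquad w_\alpha^*Du=k_\alpha w_\alpha^*u$$
for every channel $\alpha$ of $a$. Since $\sum_a\Pi(S_a')=1$, we conclude that
$$Du=\sum_\alpha k_\alpha w_\alpha w_\alpha^*u\quad\text{in }\mathfrak H.\tag{17}$$

**The flux.** Let $\chi_\rho(x)=\int_{|x|/\rho}^\infty\nu(t)\,dt$. Since $(H-\lambda)u=\psi$ and the potentials are real, Green's formula gives
$$\operatorname{Im}\langle\psi,\chi_\rho u\rangle=\operatorname{Im}\int\overline{\nabla u}\cdot(\nabla\chi_\rho)\,u\,dx=\operatorname{Re}\frac1\rho\int\nu(|x|/\rho)\,\bar u\,Du\,dx.$$
Take $\operatorname{Lim}$ and use (17):
$$\operatorname{Im}\langle\psi,u\rangle=\sum_\alpha k_\alpha\|w_\alpha^*u\|^2.\tag{18}$$

**Identification of the amplitudes.** Apply $w_\alpha^*$ to (15). By Lemma 4,
$$k_\alpha^2(\omega\cdot\theta)^2\,w_\alpha^*u=w_\alpha^*Tg\quad\text{on }U\cap S_a.$$
The vector $g$ was constructed without reference to $\nu$ or $\operatorname{Lim}$, and countably many sets $U$ cover $S_a'$. By Lemma 5, $w_\alpha^*u$ is therefore independent of both choices. As the ultrafilter is arbitrary, we have, for every $\nu$, the ordinary limit
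$$\lim_{\rho\to\infty}\frac1\rho\int\nu(|x|/\rho)\,\overline{w_\alpha\gamma}\;u\,dx=\langle\gamma,w_\alpha^*u\rangle.$$
By Cauchy–Schwarz and (14), replacing $\nu$ by $1_{[0,1)}$ changes the expression under the limit by at most
$$\sqrt2\,\|u\|_{\mathcal B^*}\|\gamma\|\,\|\nu-1_{[0,1)}\|_{L^2}+o(1).$$
The last norm can be made arbitrarily small. So the limit (1) exists, and
$$\Gamma_\alpha^+(\lambda)\psi=(k_\alpha/\pi)^{1/2}\,w_\alpha^*R(\lambda+i0)\psi.\tag{19}$$
Now (18) is exactly (2), for $\psi\in C_c^\infty$.

**Extension to $\mathcal B$.** The space $C_c^\infty$ is dense in $\mathcal B$. By (A), the expression under the limit in (1) is bounded by $C\|\gamma\|\|\psi\|_{\mathcal B}$, uniformly in $\rho\ge1$. So the existence of the limit and formula (19) extend to all $\psi\in\mathcal B$. The numbers $k_\alpha$ are bounded, so Bessel's inequality gives
$$\sum_\alpha k_\alpha\|w_\alpha^*R(\lambda+i0)\psi\|^2\le C\|\psi\|_{\mathcal B}^2.$$
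Both sides of (2) are therefore continuous on $\mathcal B$, and the Theorem follows. ∎

## References

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

[AIIS] T. Adachi, K. Itakura, K. Ito, E. Skibsted, *New methods in spectral theory of N-body Schrödinger operators*, Rev. Math. Phys. 33 (2021); arXiv:1804.07874.

[De] J. Dereziński, *Asymptotic completeness of long-range N-body quantum systems*, Ann. of Math. 138 (1993), 427–476.

[Gé] P. Gérard, *Microlocal defect measures*, Comm. Partial Differential Equations 16 (1991), 1761–1794.

[Gr] G. M. Graf, *Asymptotic completeness for N-body short-range quantum systems: a new proof*, Comm. Math. Phys. 132 (1990), 73–101.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Is] H. Isozaki, *Asymptotic properties of solutions to 3-particle Schrödinger equations*, Comm. Math. Phys. 222 (2001), 371–413.

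[JP] A. Jensen, P. Perry, *Commutator methods and Besov space estimates for Schrödinger operators*, J. Operator Theory 14 (1985), 181–188.

[PSS] P. Perry, I. M. Sigal, B. Simon, *Spectral analysis of N-body Schrödinger operators*, Ann. of Math. 114 (1981), 519–567.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[SS] I. M. Sigal, A. Soffer, *The N-particle scattering problem: asymptotic completeness for short-range systems*, Ann. of Math. 126 (1987), 35–108.

[S1] E. Skibsted, *Stationary scattering theory: the N-body long-range case*, Comm. Math. Phys. (2023); arXiv:2111.13077.

[S2] E. Skibsted, *Stationary completeness: the N-body short-range case*, arXiv:2306.07080.

[S3] E. Skibsted, *Asymptotic completeness for short-range N-body systems revisited*, arXiv:2410.24078.

[Y1] D. R. Yafaev, *Radiation conditions and scattering theory for N-particle Hamiltonians*, Comm. Math. Phys. 154 (1993), 523–554.

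[Y2] D. R. Yafaev, *Resolvent estimates and scattering matrix for N-body Hamiltonians*, Integral Equations Operator Theory 21 (1995), 93–126.
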